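\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[section]
\theoremstyle{plain}
\newtheorem{thm}[para]{\bf Theorem}
\newtheorem{lemma}[para]{\bf Lemma}
\newtheorem{prop}[para]{\bf Proposition}
\newtheorem{cor}[para]{\bf Corollary}

\newcommand{\bB}{{\bf B}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bT}{{\bf T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\uM}{{\underline M}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Lie}{{\rm Lie}}
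\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Irreducibility of Orlik--Strauch representations]{A short proof of the irreducibility of Orlik--Strauch representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a split reductive $p$-adic group $G$. Orlik and Strauch proved that the locally analytic representation $\cF^G_P(\uM,V)$ is topologically irreducible when $M$ is a simple Lie algebra module for which $\Lie(P)$ is maximal and $V$ is an irreducible smooth representation of the Levi subgroup. We give a short proof, in which the Bruhat decomposition and a compactness argument take the place of their estimates for relations in highest weight modules. The proof uses no structure theory of distribution algebras, and it needs no restriction on $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

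Let $G$ be the group of rational points of a split connected reductive group over a finite extension $L$ of $\Qp$, and let $P \subset G$ be a standard parabolic subgroup with Levi subgroup $L_P$. In \cite{OS2,OS3}, Orlik and Strauch attach a locally analytic $G$-representation
$$\cF^G_P(\uM,V) = \Ind^G_P(W' \otimes_K V)^\frd$$
to a smooth representation $V$ of $L_P$ and an object $\uM = (M,\tau)$ of their category $\cO^P$. Here $M = (U(\frg) \otimes_{U(\frp)} W)/\frd$ belongs to the parabolic BGG category $\cO^\frp$, and $\tau$ is a compatible action of $P$ on $M$. The definitions are recalled in \ref{setting} and \ref{definition}. We prove the following statement.

\begin{thm}\label{main}
Let $\uM = (M,\tau)$ be an object of $\cO^P$. Assume that the $U(\frg)$-module $M$ is simple and that $\frp$ is maximal for $M$. Then $\cF^G_P(\uM,V)$ is a topologically irreducible $G$-representation for every irreducible smooth representation $V$ of $L_P$.
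\end{thm}

This is \cite[1.1]{OS3}, except that there one assumes $p>2$ if the root system has a component of type $B$, $C$ or $F_4$, and $p>3$ if it has one of type $G_2$. The case of algebraic weights had been treated in \cite{OS2}, where it is suggested that these restrictions may be superfluous. Abe and Herzig \cite[App.~A]{AH} extended the theorem to non-split groups, with the same restrictions on $p$. Ardakov and Schmidt \cite{AS} found a geometric proof, valid for all $p$, for trivial $V$ and certain $M$ with trivial infinitesimal character. Among other conditions, it requires the associated Schubert variety to be smooth. We know of no earlier proof of the general statement for the excluded primes.

As in \cite{OS2,OS3}, we complete $M$ to simple modules $M_n$ over Banach completions of $U(\frg)$, and we compare the twists of $M_n$ by elements of a maximal compact subgroup $G_0$. Orlik and Strauch determine the stabilizer in $G_0$ of the isomorphism class of each of their completions. This is the hardest part of their proof, and it is the reason for the integrality estimates of \cite[sec.~5]{OS3} and \cite[sec.~8]{OS2}.

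Our main observation is that the individual stabilizers $Q_n$ are not needed. They form a decreasing sequence of compact groups, so it suffices to know that their {\it intersection} is $P \cap G_0$. In computing the intersection one is free to change $n$, and this allows one to twist by non-integral elements of $P$. The Bruhat decomposition over $L$, rather than over the residue field, then reduces the question to elements normalizing the torus, for which it is enough to look at weight vectors (Proposition \ref{stabilizers}). Taylor's formula turns this into the statement that closed $\frg$-stable subspaces of $\cF^G_P(\uM,V)$ are stable under multiplication by locally constant functions on $G/P$ (Proposition \ref{cutoff}). The theorem follows for all $V$ at once.

No result of \cite{OS2,OS3} is used, but several ingredients go back to earlier work. The strategy of separating twists is that of Orlik and Strauch, who build on Frommer's thesis \cite{Fr} and on \cite{OS1}. Their treatment of Weyl group elements, in Step 1 of the proof of \cite[4.7]{OS3}, is the precursor of our Lemma \ref{algebraic}. Lemma \ref{simple} is a variant of a known result, and the extraction of weight components in its proof is due to F\'eaux de Lacroix \cite[1.3.12]{F}, cf.\ \cite[3.4.8]{OS1}. The Banach algebras we use are the affinoid enveloping algebras studied in \cite{AW}; for highest weight modules over them see also \cite{St}.

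\vskip8pt

{\it Notation and conventions.} The coefficient field $K$ is a finite extension of $L$, with $|p| = p^{-1}$. The rings of integers are $O_L \subset O_K$. We fix a split reductive group scheme $\bG_0$ over $O_L$, with split maximal torus $\bT_0$ and Borel subgroup $\bB_0 \supset \bT_0$. Their groups of $L$-points are $G, T, B$, with Lie algebras $\frg, \frt, \frb$. We put $\frp = \Lie(P)$, $G_0 = \bG_0(O_L)$, $P_0 = P \cap G_0$, $\frg_0 = \Lie(\bG_0)$ and $\frt_0 = \Lie(\bT_0)$. Enveloping algebras have coefficients in $K$. The dual of a finite-dimensional $K$-vector space $E$ is $E'$, and $\one_\Omega$ is the characteristic function of a set $\Omega$.

We use the Iwasawa decomposition $G = G_0P$, the Bruhat decomposition $G = B N_G(T) B$, and the fact that every subgroup of $G$ containing $B$ is a standard parabolic subgroup. For the last two, see \cite[\S 21]{Bo} and \cite[Ch.~IV, \S 2]{Bou}.

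\section{Simple modules with $P$-action and their completions}

\begin{para}\label{setting} {\it The setting.} The category $\cO^\frp$ consists of the finitely generated $U(\frg)$-modules on which $\frt$ acts diagonalizably and $U(\frp)$ acts locally finitely. An object of $\cO^P$ is a module $M \in \cO^\frp$ with an action $\tau$ of $P$. This action is required to be a union of finite-dimensional locally analytic representations, to have the given $\frp$-action as its derivative, and to satisfy
$$\tau(b)(um) = \Ad(b)(u)\,\tau(b)(m) \qquad (b \in P,\ u \in U(\frg),\ m \in M) \;.$$
We also write $bm$ for $\tau(b)(m)$. Maximality of $\frp$ for $M$ means that $M \notin \cO^\frq$ for all parabolic subalgebras $\frq \supsetneq \frp$.

{\it From now on $\uM = (M,\tau)$ is as in Theorem \ref{main}.} We fix any non-zero finite-dimensional $P$-stable subspace $W \subset M$. Being $\frb$-stable, it contains a weight vector $v^+ \neq 0$ which is killed by the nilradical of $\frb$. Thus $M = U(\frg)v^+$ is a highest weight module. Let $\lambda$ be the weight of $v^+$.

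For $g \in G$, we call a $K$-linear map $\phi$ between $U(\frg)$-modules {\it $g$-linear} if $\phi(um) = \Ad(g)(u)\phi(m)$ for all $u$ and $m$. For instance, $\tau(b)$ is $b$-linear. If $\phi_i$ is $g_i$-linear, then $\phi_1 \circ \phi_2$ is $g_1g_2$-linear. The kernel and the image of a $g$-linear map are submodules.
\end{para}

\begin{lemma}\label{algebraic}
If there is a non-zero $g$-linear map $M \to M$, then $g \in P$.
\end{lemma}

\begin{proof}
Such maps are bijective, as $M$ is simple. Hence the elements $g$ in question form a subgroup $Q \supset P$, which is necessarily parabolic. If $g \in Q$ and $X \in \frb$, then $\Ad(g)X$ acts on $M$ by a conjugate of the operator $X$, and so it acts locally finitely. Every root space in $\frq = \Lie(Q)$ is $Q$-conjugate to one in $\frb$. Therefore $\frq$ has a basis $Y_1, \ldots, Y_r$ of elements acting locally finitely. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $U(\frq)m = K[Y_1] \cdots K[Y_r]m$ is finite-dimensional for each $m \in M$. So $M \in \cO^\frq$, and maximality gives $Q = P$.
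\end{proof}

\begin{para}\label{completions} {\it Completions.} Choose $h \in \frt$ with $\alpha(h) = 1$ for all simple roots $\alpha$, and put $\theta = \lambda(h) - h \in U(\frt)$. Then $M = \bigoplus_{k \ge 0} M^k$, where $M^k = \ker(\theta - k)$ is finite-dimensional and $M^0 = Kv^+$.

The letter $n$ always denotes an integer $n \ge 0$ with $p^n\lambda(\frt_0) \subset O_K$. Let $U_n^\circ \subset U(\frg)$ be the $O_K$-subalgebra generated by $p^n\frg_0$. By the PBW theorem, the ordered monomials in an $O_L$-basis of $p^n\frg_0$ are an $O_K$-basis of $U_n^\circ$. We give $U(\frg)$ the gauge norm of this lattice, $\|u\|_n = \inf\{|c| : u \in cU_n^\circ\}$. The completion is a Banach algebra $U_n$, on which $G_0$ acts isometrically through $\Ad$. A closed $\frg$-stable subspace of a Banach $U_n$-module is a $U_n$-submodule.

Let $y_\beta$ generate the root space of $\frg_0$ for the negative root $-\beta$. By our condition on $n$, the lattice $U_n^\circ v^+ \subset M$ is spanned by the vectors $\prod_\beta (p^ny_\beta)^{k_\beta}v^+$. It is thus the direct sum of finitely generated lattices in the spaces $M^k$. Its gauge is therefore a norm $\|\cdot\|_n$ on $M$, and the completion of $M$ is the Banach $U_n$-module
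$$M_n = \Big\{ m = (m_k) \in \prod_{k \ge 0} M^k \;:\; \|m_k\|_n \to 0 \Big\} \;, \qquad \|m\|_n = \max_k \|m_k\|_n \;.$$
This description has three consequences.

\vskip5pt

(a) There are inclusions of $U(\frg)$-modules $M \subset M_{n+1} \subset M_n$.

(b) Every $\frt$-eigenvector in $M_n$ is a $\theta$-eigenvector, and hence lies in $M$.

(c) Every $m \in M_n$ can be written as $av^+$ with $a \in U_n$ and $\|a\|_n \le \|m\|_n$. (Do this for each $m_k$ and take the sum.)
\end{para}

\begin{lemma}\label{simple}
The $U_n$-module $M_n$ is simple as an abstract module, and $\End_{U_n}(M_n) = K$.
\end{lemma}

\begin{proof}
Let $m \in M_n$ have a component $m_k \neq 0$. As $M$ is simple, $um_k = v^+$ for some $u \in U(\frg)$. Replacing $u$ by one of its eigencomponents for $\ad(\theta)$, we may assume that it lowers degrees by $k$. Then the component of $um$ in degree $0$ is $v^+$.

The element $q_j = \prod_{i=1}^j (1 - \theta/i)$ is the identity on $M^0$. On $M^l$, $l \ge 1$, it acts by the integer $(-1)^j\binom{l-1}{j}$, which is zero if $l \le j$. Hence $q_jum \to v^+$ as $j \to \infty$. By \ref{completions}~(c), for large $j$ we have $q_jum = (1+a)v^+$ with $\|a\|_n < 1$. Since $1+a$ is a unit in $U_n$, we obtain $U_nm \supset U_nv^+ = M_n$.

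Finally, an endomorphism preserves $\ker(\theta) = Kv^+$, so it is a scalar.
\end{proof}

\begin{para}\label{twists} {\it Twists.} For $g \in G_0$, let $g \star M_n$ be the space $M_n$ with $u \in U_n$ acting as $\Ad(g^{-1})(u)$. It is again a simple $U_n$-module. Put
$$Q_n = \{ g \in G_0 \;:\; \mbox{there is a non-zero $g$-linear map } M \to M_n \} \;.$$
An isomorphism $g_1 \star M_n \to g_2 \star M_n$ is a $g_2^{-1}g_1$-linear bijection of $M_n$. Hence
\begin{equation}\label{twist-iso}
g_1 \star M_n \cong g_2 \star M_n \quad \Longrightarrow \quad g_1 \in g_2Q_n \;.
\end{equation}
\end{para}

\begin{prop}\label{stabilizers}
The $Q_n$ form a decreasing sequence of open subgroups of $G_0$ with intersection $P_0$. Consequently, any open subgroup of $G_0$ which contains $P_0$ contains $Q_n$ for all large $n$.
\end{prop}

\begin{proof}
{\it Step 1: extending $g$-linear maps.} Let $g \in G$, and let $\phi: M \to M_n$ be non-zero and $g$-linear. Take $n_1 \ge n$ with $\Ad(g)(p^{n_1}\frg_0) \subset p^n\frg_0$. Then $\phi(U_{n_1}^\circ v^+) \subset U_n^\circ\phi(v^+)$ is bounded, so $\phi$ extends to a continuous $g$-linear map
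$$\widehat{\phi}: M_{n_1} \longrightarrow M_n \;.$$
Its kernel is closed and $\frg$-stable, hence zero by \ref{simple}.

\vskip5pt

{\it Step 2: $Q_n$ is an open subgroup.} For $g \in Q_n$ we may take $n_1 = n$. The image of $\widehat{\phi}$ is then stable under $\Ad(g)(U_n) = U_n$, so $\widehat{\phi}$ is bijective. Thus $Q_n$ is the set of $g \in G_0$ for which $M_n$ has a $g$-linear bijection, and this is a group. For all sufficiently small $X \in \frg$, the series $e^X$ converges in $U_n$, and
$$e^XYe^{-X} = e^{\ad(X)}Y = \Ad(\exp X)Y \qquad (Y \in \frg) \;.$$
So multiplication by $e^X$ is an $\exp(X)$-linear bijection of $M_n$, and $Q_n$ is open. The maps $\tau(b)$ and \ref{completions}~(a) show that $P_0 \subset Q_{n+1} \subset Q_n$.

\vskip5pt

{\it Step 3: the intersection.} Suppose $g$ lies in every $Q_n$. By the Bruhat decomposition, there are $b_1, b_2 \in B$ such that $x = b_1gb_2$ normalizes $T$. Fix $n$. By Step 1, $\tau(b_1)$ extends to an injective $b_1$-linear map $M_{n_1} \to M_n$ for some $n_1$. As $g \in Q_{n_1}$, there is a non-zero $g$-linear map $\phi: M \to M_{n_1}$. The composite
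$$M \xrightarrow{\ \tau(b_2)\ } M \xrightarrow{\ \phi\ } M_{n_1} \xrightarrow{\ \widehat{\tau(b_1)}\ } M_n$$
is non-zero and $x$-linear. Because $\Ad(x)\frt = \frt$, it sends $\frt$-eigenvectors to $\frt$-eigenvectors. By \ref{completions}~(b) it therefore takes values in $M$. Lemma \ref{algebraic} gives $x \in P$, and hence $g \in P_0$.

\vskip5pt

Finally, let $S \supset P_0$ be an open subgroup of $G_0$. The sets $Q_n \setminus S$ are compact, decreasing, and have empty intersection. So they are empty for large $n$.
\end{proof}

\section{Locally analytic representations}

\begin{para}\label{definition} {\it The representation $\cF^G_P(\uM,V)$.} Let $V$ be a smooth $L_P$-representation of at most countable dimension; this includes all admissible and all irreducible ones. We inflate $V$ to $P$ and give it the finest locally convex topology. Identifying $W' \otimes_K V$ with $\Hom_K(W,V)$, we view $I = \Ind^G_P(W' \otimes_K V)$ as the space of locally analytic functions $f: G \to \Hom_K(W,V)$ with
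$$f(gb)(w) = b^{-1}\big(f(g)(bw)\big) \qquad (g \in G,\ b \in P,\ w \in W) \;.$$
The group $G$ acts by $(gf)(x) = f(g^{-1}x)$. For $X \in \frg$ we have the left and right derivatives
$$(Xf)(g) = \frac{d}{dt}f(\exp(-tX)g)\Big|_{t=0} \;, \qquad (R_Xf)(g) = \frac{d}{dt}f(g\exp(tX))\Big|_{t=0} \;.$$
They define commuting actions of $U(\frg)$ on locally analytic functions. Since $V$ is smooth, $(R_Xf)(g)(w) = f(g)(Xw)$ for $f \in I$ and $X \in \frp$. Hence $f$ has a well-defined {\it jet} at each $g \in G$,
$$J_gf: U(\frg) \otimes_{U(\frp)} W \longrightarrow V \;, \qquad u \otimes w \longmapsto (R_uf)(g)(w) \;.$$
Let $\frd$ be the kernel of the surjection $U(\frg) \otimes_{U(\frp)} W \to M$. In this notation, the definition in \cite[3.8]{OS3} reads
$$\Pi := \cF^G_P(\uM,V) = \{ f \in I \;:\; J_gf(\frd) = 0 \mbox{ for all } g \in G \} \;.$$
This is a closed $G$-stable subspace of $I$. Its defining condition is local, so $\Pi$ is stable under multiplication by $\one_\Omega$ whenever $\Omega = \Omega P$ is open and closed in $G$.

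For $f \in \Pi$ we regard $J_gf$ as a linear map $M \to V$. The identity $\exp(-tX)g = g\exp(-t\Ad(g^{-1})X)$, applied to the functions $R_uf$, gives
\begin{equation}\label{equivariance}
J_g(Xf)(m) = -J_gf\big(\Ad(g^{-1})(X)\,m\big) \qquad (X \in \frg,\ m \in M) \;.
\end{equation}
\end{para}

\begin{lemma}\label{nonzero}
For every $v \in V$ there is $f \in \Pi$ with $f(1)(v^+) = v$.
\end{lemma}

\begin{proof}
Let $N_0$ be a compact open subgroup of the unipotent radical of the parabolic opposite to $P$, and let $\frn$ be its Lie algebra. Then $N_0P \cong N_0 \times P$ is open and closed in $G$. Let $\psi: M \to K$ be the linear form with $\psi(v^+) = 1$ which vanishes on all $M^k$ with $k > 0$. Define $f \in I$ to be zero outside $N_0P$, and put
$$f(xb)(w) = \psi(bw)\,b^{-1}v \qquad (x \in N_0,\ b \in P) \;.$$
As $f$ is constant on $N_0$ and $\psi(\frn M) = 0$, we have $J_xf(u \otimes w) = \psi(uw)v$ for $x \in N_0$ and $u \in U(\frn)$. By the PBW theorem, this formula holds for all $u \in U(\frg)$. Then
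$$J_{xb}f(u \otimes w) = b^{-1}J_xf\big(\Ad(b)(u) \otimes bw\big) = \psi\big(b(uw)\big)\,b^{-1}v \;.$$
So all jets of $f$ factor through $M$.
\end{proof}

\begin{para}\label{facts} {\it Standard facts.} We need the following generalities.

\vskip5pt

(a) The representation $I$ is locally analytic, so its closed $G_0$-stable subspaces are $\frg$-stable. For any locally analytic section $s$ of $G \to G/P$, the map $f \mapsto f \circ s$ is a topological isomorphism from $I$ to $C^{an}(G/P,\Hom_K(W,V))$. See \cite[4.1.5, 4.3.1]{F} or \cite[sec.~5]{K}. If $C \subset G$ is compact and open with $CP = G$, then $s$ can be chosen with values in $C$. So every continuous linear form on $I$ is of the form $f \mapsto \tilde{\ell}(f|_C)$, with $\tilde{\ell}$ a continuous linear form on $C^{an}(C,\Hom_K(W,V))$.

\vskip5pt

(b) A closed subspace of $I$ is the common kernel of the continuous linear forms which vanish on it. This is the Hahn--Banach theorem \cite[\S 9]{S}.

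\vskip5pt

(c) For large $n$, the sets $H_n = \exp(p^{n+2}\frg_0)$ are open normal subgroups of $G_0$, and they form a neighborhood basis of $1$. If $X_1, \ldots, X_d$ is an $O_L$-basis of $\frg_0$ and $X(t) = p^{n+2}\sum_i t_iX_i$, then $t \mapsto \exp X(t)$ is a chart $O_L^d \to H_n$ in which the group law is given by power series with integral coefficients tending to zero. (Rescale the Hausdorff series, cf.\ \cite[Ch.~II, \S 8 and Ch.~III, \S 7]{Bou}.)

Let $A_n$ be the space of functions $\varphi: G_0 \to K$ such that $\varphi(g\exp X(t))$ is given by an element of the Tate algebra $K\langle t_1, \ldots, t_d \rangle$ for each $g \in G_0$. The maximum of the Gauss norms over $G_0/H_n$ makes it a Banach space, and this norm dominates the supremum norm. Left and right derivatives are bounded operators on $A_n$, as they are given by vector fields with coefficients in the Tate algebra. The space $C^{an}(G_0,K)$ is the increasing union of the $A_n$.
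\end{para}

The next lemma is Taylor's formula, expressed in terms of $M_n$.

\begin{lemma}\label{taylor}
Let $F \subset \Pi$ be a finitely generated $U(\frg)$-submodule. Then the vectors $f(g)(w)$, with $f \in F$, $g \in G_0$ and $w \in W$, span a finite-dimensional subspace $V_0 \subset V$. For all large $n$ and all $g \in G_0$ the following holds.

\vskip5pt

(i) For every $f \in F$, the jet $J_gf$ extends to a continuous map $M_n \to V_0$. We write $\langle J_gf, \cdot \rangle$ for the corresponding linear form on $M_n \otimes_K V_0'$.

\vskip5pt

(ii) For every continuous linear form $\ell$ on $I$ there is $\xi \in M_n \otimes_K V_0'$ such that
$$\ell(\one_{gH_nP}\,f) = \langle J_gf, \xi \rangle \qquad \mbox{for all } f \in F \;.$$
\end{lemma}

\begin{proof}
Compact subsets of $V$ span finite-dimensional subspaces. So there are $n_0$ and a finite-dimensional $V_0$, spanned by values of the generators of $F$, such that these generators restrict on $G_0$ to elements of $A_{n_0} \otimes_K \Hom_K(W,V_0)$. This space is stable under left derivatives, so it contains $f|_{G_0}$ for all $f \in F$. Let $n \ge n_0$ be so large that $R_X$ has norm at most $1$ on $A_{n_0}$ for all $X \in p^n\frg_0$.

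\vskip5pt

(i) The jet $J_gf$ takes values in $V_0$. By the choice of $n$, the vectors $J_gf(uv^+) = (R_uf)(g)(v^+)$ are bounded as $u$ runs through $U_n^\circ$.

\vskip5pt

(ii) For multi-indices $\nu$, define $e_\nu \in U(\frg)$ by $X(t)^k/k! = \sum_{|\nu| = k} t^\nu e_\nu$. Then $e_\nu$ is $p^{2k}/k!$ times a sum of words in the $p^nX_i$, so $\|e_\nu\|_n \le p^{-|\nu|}$. For $f \in F$, Taylor's formula along one-parameter subgroups gives
$$f(g\exp X(t)) = \sum_\nu t^\nu\,(R_{e_\nu}f)(g) \qquad \mbox{in } K\langle t \rangle \otimes_K \Hom_K(W,V_0) \;.$$

Apply \ref{facts}~(a) to $C = gH_n \cup (G_0 \setminus gH_nP_0)$. The restriction of $\one_{gH_nP}f$ to $C$ is $\one_{gH_n}f$. Using the chart $t \mapsto g\exp X(t)$ and extension by zero, we obtain from $\tilde{\ell}$ a bounded linear form on $K\langle t \rangle \otimes_K \Hom_K(W,V_0)$. It sends $t^\nu \otimes a$ to $c_\nu(a)$, for a bounded family of elements $c_\nu \in \Hom_K(W,V_0)' = W \otimes_K V_0'$. Hence $\xi = \sum_\nu e_\nu c_\nu$ converges in $M_n \otimes_K V_0'$, and by (i)
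\[\ell(\one_{gH_nP}\,f) = \sum_\nu c_\nu\big((R_{e_\nu}f)(g)\big) = \sum_\nu \langle J_gf, e_\nu c_\nu \rangle = \langle J_gf, \xi \rangle \;. \qedhere\]
\end{proof}

\section{Irreducibility results}

We keep the notation of \ref{definition}. In particular, $V$ is not yet assumed to be irreducible.

\begin{prop}\label{cutoff}
Let $\Sigma \subset \Pi$ be a closed $\frg$-stable subspace, and let $\Omega = \Omega P$ be open and closed in $G$. Then $\one_\Omega\Sigma \subset \Sigma$.
\end{prop}

\begin{proof}
Let $F \subset \Sigma$ be a finitely generated $U(\frg)$-submodule, and let $\ell$ be a continuous linear form on $I$ which vanishes on $\Sigma$. By \ref{facts}~(b) it suffices to show that $\ell(\one_\Omega F) = 0$.

The stabilizer of the compact open set $\Omega \cap G_0$ under right translation is an open subgroup of $G_0$ containing $P_0$. By \ref{stabilizers}, we can choose $n$ so large that this subgroup contains $Q_n$ and $H_n$, and that \ref{taylor} applies to $F$. Let $g_1, \ldots, g_r$ represent $G_0/H_nP_0$. Then $G$ is the disjoint union of the sets $g_iH_nP$, and $\Omega$ is the union of those with $g_i \in \Omega$. Consider the semisimple $U_n$-module
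$$E = \bigoplus_{i=1}^r\, (g_i \star M_n) \otimes_K V_0' = E_1 \oplus E_2 \;,$$
where $E_1$ collects the summands with $g_i \in \Omega$ and $E_2$ the others. Since $\Omega \cap G_0$ is right $Q_n$-invariant, (\ref{twist-iso}) shows that $E_1$ and $E_2$ have no simple constituent in common. Hence every submodule of $E$ is stable under the projection onto $E_1$.

The subspace
$$Z = \Big\{ (\eta_i) \in E \;:\; \sum_i \langle J_{g_i}f, \eta_i \rangle = 0 \mbox{ for all } f \in F \Big\}$$
is closed by \ref{taylor}~(i) and $\frg$-stable by (\ref{equivariance}), so it is a $U_n$-submodule. Let $\xi_i$ be attached to $\ell$ and $g_i$ by \ref{taylor}~(ii). For $f \in F$ we have $\sum_i \langle J_{g_i}f, \xi_i \rangle = \ell(f) = 0$. Thus $(\xi_i)$ lies in $Z$, and so does its projection to $E_1$. This means that
\[\ell(\one_\Omega f) = \sum_{g_i \in \Omega} \langle J_{g_i}f, \xi_i \rangle = 0 \qquad \mbox{for all } f \in F \;. \qedhere\]
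\end{proof}

\begin{thm}\label{generation}
Let $\Sigma \subset \Pi$ be a closed $G_0$-stable subspace. If the vectors $f(1)(w)$, with $f \in \Sigma$ and $w \in W$, span $V$, then $\Sigma = \Pi$.
\end{thm}

\begin{proof}
Let $\varphi \in \Pi$.

\vskip5pt

{\it Step 1: $\one_{H_nP}\,\varphi \in \Sigma$ for large $n$.} The vectors $\varphi(g)(w)$, with $g \in G_0$ and $w \in W$, span a finite-dimensional space $V_1$. Choose $f_1, \ldots, f_k \in \Sigma$ with $V_1 \subset \sum_j f_j(1)(W)$, and put $F_1 = \sum_j U(\frg)f_j \subset \Sigma$. Let $V_0$ and $n$ be as in \ref{taylor} for $F = F_1 + U(\frg)\varphi$. As before,
$$Z = \{ \eta \in M_n \otimes_K V_0' \;:\; \langle J_1f, \eta \rangle = 0 \mbox{ for all } f \in F_1 \}$$
is a $U_n$-submodule. Since $M_n$ is simple with endomorphism ring $K$, we have $Z = M_n \otimes_K Y$ for a subspace $Y \subset V_0'$. For $y \in Y$ and $w \in W$,
$$y\big(f_j(1)(w)\big) = \langle J_1f_j, w \otimes y \rangle = 0 \;.$$
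So $Y$ annihilates $V_1$. As $J_1\varphi$ takes values in $V_1$, it follows that $\langle J_1\varphi, Z \rangle = 0$.

Now let $\ell$ be a continuous linear form on $I$ which vanishes on $\Sigma$, and let $\xi$ be attached to $\ell$ and $g = 1$ by \ref{taylor}~(ii). By \ref{cutoff} we have $\ell(\one_{H_nP}F_1) = 0$, that is, $\xi \in Z$. Hence $\ell(\one_{H_nP}\,\varphi) = \langle J_1\varphi, \xi \rangle = 0$, and \ref{facts}~(b) gives the claim.

\vskip5pt

{\it Step 2: patching.} Let $g \in G_0$. Applying Step 1 to $g^{-1}\varphi$ and translating by $g$, we find $n(g)$ such that $\one_{gH_{n(g)}P}\,\varphi \in \Sigma$. As $G/P$ is compact, finitely many of the sets $gH_{n(g)}P$ cover $G$. Any two of them are nested or disjoint, so we may take the cover to be disjoint. Summing over it gives $\varphi \in \Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be irreducible. By \ref{nonzero}, $\Pi \neq 0$. Let $\Sigma \subset \Pi$ be a non-zero closed $G$-stable subspace, and let $V_\Sigma$ be the span of the vectors $f(1)(w)$ with $f \in \Sigma$ and $w \in W$. It is non-zero, because $f(g) = (g^{-1}f)(1)$. It is $P$-stable, because $b\big(f(1)(w)\big) = (bf)(1)(bw)$. Hence $V_\Sigma = V$, and $\Sigma = \Pi$ by \ref{generation}.
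\end{proof}

For trivial $V$ we also recover \cite[4.3~(ii)]{OS3}, again for every $p$.

\begin{cor}
If $V$ is the trivial one-dimensional representation, then $\cF^G_P(\uM,V)$ is topologically irreducible as a representation of $G_0$.
\end{cor}

\begin{proof}
Since $G = G_0P$, a non-zero $G_0$-stable subspace contains a function $f$ with $f(1) \neq 0$. Now apply \ref{generation}.
\end{proof}

\end{document}
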